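\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\FF}{\mathbb F}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Invariable generation of free prosoluble groups]{Invariable generation of free prosoluble groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elements of a group generate it \emph{invariably} if they generate it whenever each is replaced by a conjugate. Detomi and Lucchini proved that a free prosoluble group of rank at least two has no finite invariable generating set. We give a short proof that uses only Schreier's index formula, Hall's theorem and a count of conjugates. The same count gives their sharp lower bounds for the free soluble profinite groups and the free prosupersoluble groups.
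\end{abstract}

\maketitle

\section{Introduction}

Elements $x_1,\dots,x_n$ of a group $G$ \emph{invariably generate} $G$, in the terminology of Dixon \cite{dixon}, if no proper subgroup of $G$ contains a conjugate of every $x_i$. The group is called FIG if such a finite list exists, and then $d_I(G)$ denotes the least possible $n$. For profinite groups only closed subgroups are considered.

Kantor, Lubotzky and Shalev showed that $d_I$ is unbounded on the 2-generated finite groups \cite[Proposition 2.5]{ig}, so that nonabelian free profinite groups are not FIG. Finitely generated pronilpotent groups, however, are FIG, and in \cite[Section 5]{ig-infinite} they asked what happens for prosoluble groups and for soluble profinite groups. Detomi and Lucchini \cite{DL} settled both questions. Their main result is the following.

\begin{thm}\label{main}
If $d\ge 2$, then no finite set invariably generates the free prosoluble group of rank $d$.
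\end{thm}

The proof in \cite{DL} works with regular wreath products $C_q\wr G$. The theorems of Dirichlet and Brauer are used to split the base group into absolutely irreducible modules. A lifting criterion for invariable generators \cite[Proposition 8]{PCIG} is applied to each homogeneous component, with the help of Gasch\"utz's vanishing theorem for $\mathrm H^1$. A formula for the number of generators of a wreath product then shows that the groups involved are 2-generated. Later Lucchini \cite{iterated} proved that an infinitely iterated regular wreath product of groups of prime order is never FIG. Together with the same formula, this also implies Theorem \ref{main}.

The proof given here needs none of these results, and no representation theory. By Hall's theorem, an elementary abelian normal Sylow subgroup of a finite soluble group is spanned by the conjugates of suitable powers of the invariable generators. These powers have few conjugates, while Schreier's formula provides such Sylow subgroups of large dimension. The whole argument is in Sections \ref{prelim} and \ref{proofmain}.

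Two ideas are retained from \cite{DL}: to work with groups whose orders have no small prime divisor, and to aim for a lower bound on the sum of the reciprocals of the orders of the generators. The series of subgroups that we use, and the comparison of Schreier's formula with the number of conjugates of a power, come from constructions of residually finite torsion groups: see Olshanskii and Osin \cite{OO}, Osin \cite[Section 2]{osin} and Schlage-Puchta \cite{SP}. The consequence of Hall's theorem that we need is standard, and is recorded for instance in \cite[Lemma 2.1]{CP}. Our contribution is to combine these remarks.

The count is sharp, and it also yields the other two theorems of \cite{DL}.

\begin{thm}\label{sol}
For $d,l\ge 1$, the least number of invariable generators of the free soluble profinite group of rank $d$ and derived length $l$ is $l(d-1)+1$.
\end{thm}

\begin{thm}\label{super}
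For $d\ge 1$, the least number of invariable generators of the free prosupersoluble group of rank $d$ is $2d-1$.
\end{thm}

Both lower bounds are obtained from the groups used for Theorem \ref{main}. For the upper bounds, which are included for completeness, we essentially follow \cite{DL}.

\section{Preliminaries}\label{prelim}

Invariable generators of a group map to invariable generators of each of its quotients. We use two textbook theorems \cite[6.1.1 and 9.1.7]{rob}.

\smallskip\noindent
\emph{Schreier's formula.} A subgroup of finite index $m$ in a free group of rank $d$ is free of rank $1+(d-1)m$.

\smallskip\noindent
\emph{Hall's theorem.} For every prime $q$, a finite soluble group has a subgroup of order prime to $q$ which contains a conjugate of every element of order prime to $q$.

\smallskip
Let $L$ be the abstract free group of rank $d$. Given distinct primes $p_1,\dots,p_l$, put $L_0=L$ and, for $1\le k\le l$,
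\[
L_k=[L_{k-1},L_{k-1}]\,L_{k-1}^{p_k},\qquad G_k=L/L_k,\qquad V_k=L_{k-1}/L_k,\qquad m_k=|G_k:V_k|.
\]
By Schreier's formula and induction on $k$, the index $m_k$ is finite and $V_k$ is an elementary abelian $p_k$-group with
\begin{equation}\label{dim}
\dim V_k=1+(d-1)m_k.
\end{equation}
Thus $G_k$ is a $d$-generated finite soluble group of derived length at most $k$. The primes dividing $m_k$ are $p_1,\dots,p_{k-1}$, so $V_k$ is a normal Sylow subgroup of $G_k$.

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{lemma}\label{count}
Let $G$ be a finite soluble group with an elementary abelian normal Sylow $q$-subgroup $V$. If $x_1,\dots,x_n$ invariably generate $G$, then
\[
\dim V\le \sum_{i\,:\,x_i\ne 1}|G:V\langle x_i\rangle|.
\]
\end{lemma}

\begin{proof}
Let $m=|G:V|$, and let $W\le V$ be the normal closure in $G$ of $x_1^m,\dots,x_n^m$. The images of the $x_i$ invariably generate $G/W$ and have order prime to $q$. By Hall's theorem $G/W$ has order prime to $q$, so $W=V$. Hence $V$ is spanned by the conjugates of the elements $x_i^m$ with $x_i\neq 1$. Since $V\langle x_i\rangle$ centralizes $x_i^m$, this element has at most $|G:V\langle x_i\rangle|$ conjugates.
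\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $n\ge1$ elements invariably generate the free prosoluble group of rank $d\ge 2$. Choose distinct primes $p_1,\dots,p_{n+1}$ larger than $n$. The group $G_{n+1}$ is soluble and $d$-generated, so it is invariably generated by the images of some $y_1,\dots,y_n\in L$.

One of the $n+1$ disjoint sets $L_{k-1}\setminus L_k$ contains no $y_i$. Fix such a $k$, and let $x_i$ be the image of $y_i$ in $G_k$. If $x_i\ne 1$, then $x_i\notin V_k$. In that case the order of $x_i$ modulo $V_k$ is a divisor of $m_k$ other than $1$, so it exceeds $n$, and $|G_k:V_k\langle x_i\rangle|<m_k/n$. Lemma \ref{count} now gives $\dim V_k\le m_k$, contrary to \eqref{dim}.
\end{proof}

\section{Proof of Theorem \ref{sol}}

For the lower bound we count the generators in every layer of the series.

\begin{prop}\label{lower}
If the distinct primes $p_1,\dots,p_l$ are larger than $l(d-1)$, then $d_I(G_l)\ge l(d-1)+1$.
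\end{prop}

\begin{proof}
Suppose that the images of $y_1,\dots,y_n\in L$ invariably generate $G_l$, with $n\le l(d-1)$. Let $s_k$ be the number of indices $i$ with $y_i\in L_{k-1}\setminus L_k$. As $G_1\cong C_{p_1}^d$, we have $s_1\ge d$. Apply Lemma \ref{count} to $G_k$ and $V_k$. In the sum, $s_k$ terms are equal to $m_k$, and each of the others is less than $m_k/n$, as above. Therefore
\[
1+(d-1)m_k\le s_km_k+m_k,
\]
which forces $s_k\ge d-1$. So $n\ge s_1+\dots+s_l\ge l(d-1)+1$, a contradiction.
\end{proof}

For the upper bound we use two standard facts about the Frattini subgroup of a finite group $G$. First, $d_I(G)=d_I(G/\frat(G))$, because a proper subgroup of $G$ has proper image in $G/\frat(G)$. Second, if $\frat(G)=1$, then every abelian normal subgroup of $G$ has a complement and is a direct product of minimal normal subgroups of $G$ (Gasch\"utz; see \cite[Section 5.2]{rob}).

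\begin{lemma}\label{module}
Let $G$ be a $d$-generated finite group with $\frat(G)=1$. Then every abelian normal subgroup $A$ of $G$ contained in $G'$ is the normal closure of $d-1$ elements.
\end{lemma}

\begin{proof}
Write $G=A\rtimes K$ and $A=\prod_j U_j^{u_j}$, where the $U_j$ are pairwise nonisomorphic irreducible $K$-modules. Let $E_j=\End_K(U_j)$ and $r_j=\dim_{E_j}U_j$. We have $A=A\cap G'=[A,K]$, so $C_{U_j}(K)=1$ for every $j$.

Each pair $(f,v)\in\Hom_K(A,U_j)\times U_j$ defines a homomorphism
\[
G\to U_j\rtimes K,\qquad ak\mapsto (f(a)k)^v.
\]
Its restriction to $A$ determines $f$, and its restriction to $K$ determines $v$, since $C_{U_j}(K)=1$. The image of $ak$ always lies in the coset $U_jk$. Looking at the images of $d$ generators of $G$, we see that there are at most $|U_j|^d$ pairs. Thus $|E_j|^{u_j}|U_j|\le |U_j|^d$, that is, $u_j\le (d-1)r_j$.

The subring $R$ of $\End(A)$ generated by $K$ has the faithful semisimple module $A$. By the Wedderburn--Artin theorem, $R\cong\prod_jU_j^{r_j}$ as a $K$-module. Hence $A$ is a quotient of $R^{d-1}$, and the lemma follows.
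\end{proof}

\begin{prop}\label{upper}
A $d$-generated finite soluble group $G$ of derived length at most $l$ satisfies $d_I(G)\le l(d-1)+1$.
\end{prop}

\begin{proof}
The case $l=1$ is clear, and we argue by induction. Let $l\ge2$. We may assume that $\frat(G)=1$. By Lemma \ref{module}, the abelian subgroup $A=G^{(l-1)}$ is the normal closure of some $a_1,\dots,a_{d-1}$. By induction, there are $g_1,\dots,g_t$, with $t\le(l-1)(d-1)+1$, whose images invariably generate $G/A$.

As in \cite[Lemma 2.10]{ig-infinite}, the two lists together invariably generate $G$. Indeed, let $H\le G$ contain a conjugate of each $g_i$ and of each $a_j$. Then $HA=G$, so $H\cap A$ is normal in $G$. It contains a conjugate of each $a_j$, so $A\le H$ and $H=G$.
\end{proof}

A profinite group $F$ is invariably generated by $n$ elements as soon as all its finite continuous quotients are. To see this, consider for each open normal subgroup $N$ the set of $n$-tuples in $F^n$ that invariably generate $F$ modulo $N$. These sets are closed and have the finite intersection property. By compactness they have a common point, which invariably generates $F$.

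\begin{proof}[Proof of Theorem \ref{sol}]
The finite continuous quotients of the group in question are the $d$-generated finite soluble groups of derived length at most $l$. By Propositions \ref{lower} and \ref{upper}, the maximum of $d_I$ on these groups is $l(d-1)+1$.
\end{proof}

\section{Proof of Theorem \ref{super}}

\begin{proof}[Proof of Theorem \ref{super}]
We must show that the maximum of $d_I$ on the $d$-generated finite supersoluble groups is $2d-1$. If $G$ is such a group, then $G'$ is nilpotent \cite[5.4.10]{rob}, so $G''\le\frat(G')\le\frat(G)$. Proposition \ref{upper}, applied to $G/\frat(G)$ with $l=2$, gives $d_I(G)\le 2d-1$.

Now take a prime $p_1>2(d-1)$ and a prime divisor $p_2$ of $2^{p_1}-1$. The order of $2$ modulo $p_2$ is $p_1$, so $p_1$ divides $p_2-1$. The abelian group $G_2/V_2$ has exponent $p_1$, and hence its action on the $\FF_{p_2}$-space $V_2$ is diagonalizable. It follows that $G_2$ is supersoluble, and $d_I(G_2)\ge 2d-1$ by Proposition \ref{lower}.
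\end{proof}

\end{document}
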